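\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}

\title{Diamond Channels Without a Noiseless Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}

\begin{document}
\maketitle

\begin{abstract}
Kang and Ulukus found the capacity of the diamond channel with orthogonal relay links when one relay is noiseless. Their formula applies whenever one relay observes a function of the input and the other observes a physically degraded version of that function. We show that neither condition can be removed: if only one of them is kept, no algorithm approximates the capacity to within one nat. For two binary erasure channels with frequent erasures, we determine the least rate of the weaker relay's link to second order. The answer has infinitely many corners, so even this binary family has no finite-letter capacity formula with bounded auxiliary alphabets. When both conditions hold, we strengthen the Kang--Ulukus theorem to an exponential strong converse.
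\end{abstract}

\section{Problem Statement and the Results}
In the diamond channel of Schein \cite{Schein}, a transmitter reaches a receiver through two relays. We consider the version whose first stage is a memoryless broadcast channel $p(y,v|x)$ on finite alphabets. Relay 1 observes $Y$, relay 2 observes $V$, and the relays have error-free links of rates $R_1$ and $R_2$ to the receiver. A code of length $n$ consists of maps
\begin{align*}
f&:\{1,\dots,M\}\to\mathcal{X}^n, & g&:\mathcal{Y}^n\to\{1,\dots,|g|\},\\
h&:\mathcal{V}^n\to\{1,\dots,|h|\}, & \varphi&:\{1,\dots,|g|\}\times\{1,\dots,|h|\}\to\{1,\dots,M\}.
\end{align*}
A uniform message $W$ is sent as $X^n=f(W)$, and $P_e=Pr(\varphi(g(Y^n),h(V^n))\ne W)$. We call $(R,R_1,R_2)$ achievable if, for every $\eta>0$ and all large $n$, some code has $P_e\le\eta$, $\ln M\ge n(R-\eta)$, $\ln|g|\le n(R_1+\eta)$ and $\ln|h|\le n(R_2+\eta)$. The capacity $C(R_1,R_2)$ is the largest achievable $R$. Rates are in nats.

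Kang and Ulukus \cite{KU} proved that for $V=X$ a triple is achievable if and only if
\begin{equation}\label{ku}
\begin{aligned}
R&\le I(U;Y)+H(X|U), & R_1&\ge I(Z;Y|U,X),\\
R_2&\ge H(X|U,Z), & R_1+R_2&\ge R+I(Z;Y|U,X)
\end{aligned}
\end{equation}
for some distribution $p(u,x)p(y|x)p(z|u,y)$ on finite alphabets. The scheme combines decode-and-forward (DAF) with compress-and-forward (CAF).

The hypothesis $V=X$ has two parts. The channel is \emph{semi-deterministic} if $V$ is a function of $X$, and \emph{degraded} if $X\to V\to Y$ is a Markov chain. If both hold, we may regard $V$ as the input, and (\ref{ku}) applies. Each class by itself has a single-letter broadcast capacity region, so it is natural to expect (\ref{ku}) to extend to it. Our main result rules this out.

\begin{Theo}\label{uncomp}
There is no algorithm which, given rational $p(y,v|x)$, $R_1$ and $R_2$, returns a number within $1$ of $C(R_1,R_2)$. This remains true for semi-deterministic channels alone, and for degraded channels alone.
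\end{Theo}

The alphabets in Theorem \ref{uncomp} are unbounded. The next theorem concerns a binary input. Let $\Lambda$ be the function on $[1,\infty)$ that equals $\ln k$ at each integer $k$ and is linear in between. A \emph{finite-letter formula} is a first-order definition of a function of the channel and the link rates by means of real constants, arithmetic, $\ln$, $\exp$ and inequalities. This includes every finite combination of maxima and minima of information quantities over distributions on alphabets of bounded size, for any fixed number of channel uses.

\begin{Theo}\label{bec}
Let $X$ be binary and $t=s^3$. Let $Y$ and $V$ be the outputs of erasure channels with erasure probabilities $1-t$ and $1-s$, with any joint law. Fix $\theta>1$ and put
\[
R=\Big(s-\frac{\theta-1}{2}s^2\Big)\ln2,\qquad R_2=R-t\ln2+ts^2 .
\]
Then, as $s\to0$,
\begin{equation}\label{becf}
R_1^*(s,\theta)\triangleq\inf\{R_1:C(R_1,R_2)\ge R\}=t\ln\frac{2e}{t}-t\Lambda(\theta)+o(t).
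\end{equation}
Consequently, the capacity of the diamond channel with two binary erasure channels has no finite-letter formula, whether the two channels are degraded or independent.
\end{Theo}

In the case where (\ref{ku}) does apply, its converse can be strengthened.

\begin{Theo}\label{strong}
Let the channel be semi-deterministic and degraded, and let $R>C(R_1,R_2)$. There is $E_0>0$ such that every code with $\ln M\ge nR$, $\ln|g|\le nR_1$ and $\ln|h|\le nR_2$ has $P_e\ge1-e^{-nE_0}$.
\end{Theo}

\section{The Achievability}
Theorems \ref{uncomp} and \ref{bec} use the same kind of channel. Fix a small $s>0$ and let $t=s^3$. In a \emph{packet channel}, the input determines $A$ binary strings of fixed lengths, called packets, which may overlap. A fixed nonempty part of each packet is its \emph{tag}. Let $L$ and $L_0$ be $\ln2$ times the total length of the packets and of the tags, respectively. Each packet reaches relay 1 independently with probability $t$, and $Y$ shows which packets arrived and what they contain. The output $V$ will be specified in each case. A block of $n$ uses carries $N=nA$ packets. Given numbers $R$ and $G$, we study the link rates
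\begin{equation}\label{rates}
R_1=t\Big(L+A\ln\frac et-G\Big),\qquad R_2=R-tL+ts^2 .
\end{equation}
Here $tG$ is what relay 1 saves on describing the positions of its packets.

\begin{Lem}\label{ach}
Let $X^n$ be built from independent uniform bits, so that no packet repeats a bit and no bit occurs in more than $d$ packets, where $dLs\le1$. Divide the packets into groups whose members consist of the same bits, and let $k(j)$ be the size of the group of packet $j$. If $I(X^n;V^n)\ge nR$ and $\sum_j\ln k(j)\ge nG$, then $(R,R_1,R_2)$ in (\ref{rates}) is achievable.
\end{Lem}

\emph{Proof}: For each group, let $Z$ report its bits if some member arrives, and an erasure otherwise. A group of size $k$ is heard with probability at most $kt$, and the binary entropy satisfies $h_b(u)\le u\ln(e/u)$. Hence
\[
H(Z)\le nt\Big(L+A\ln\frac et\Big)-t\sum_j\ln k(j)\le nR_1 .
\]
A bit that occurs in $d'\le d$ packets is heard with probability at least $d't(1-dt)$. Hence $I(X^n;Z)\ge ntL(1-dt)\ge n(R-R_2)$.

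Treat $X^n$ as one letter and draw a random codebook of rate slightly below $R$. Relay 1 sends its sequence of values of $Z$ with a lossless source code. Relay 2 decodes the message, since $I(X^n;V^n)\ge nR$, and sends a bin index of rate $R_2$. The receiver finds the codeword within the bin by joint typicality, since $I(X^n;Z)\ge n(R-R_2)$. \hfill$\Box$

\medskip
\emph{The binary erasure channels}: Here there is one packet, which is its own tag, and $L=\ln2$. Given $G<\Lambda(\theta)$, choose a rational $\theta'\in(1,\theta)$ with $\Lambda(\theta')\ge G$. Repeat independent bits $\lfloor\theta'\rfloor$ or $\lceil\theta'\rceil$ times, so that the average of $k(j)$ over the positions is $\theta'$. Then $\sum_j\ln k(j)=n\Lambda(\theta')$ and
\[
I(X^n;V^n)=\ln2\sum_j\frac{1-(1-s)^{k(j)}}{k(j)}\ge n\Big(s-\frac{\theta'-1}{2}s^2\Big)\ln2\ge nR .
\]
Lemma \ref{ach} gives the upper bound in (\ref{becf}).

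\medskip
\emph{Tiles}: Let $\mathcal{K}$ be a finite set of colors. A \emph{tile} is a pair $(\ca,\Gamma)$, where $\ca\in\mathcal{K}$ is its center and $\Gamma$ is a graph without isolated vertices on a nonempty subset of $\mathcal{K}\setminus\{\ca\}$. A vertex of a vertex-colored graph \emph{fits} $(\ca,\Gamma)$ if its color is $\ca$, the coloring maps its neighbors bijectively onto the vertices of $\Gamma$, and two of its neighbors are adjacent whenever their colors are adjacent in $\Gamma$. It fits \emph{exactly} if no other two of its neighbors are adjacent. All graphs are finite and nonempty.

\medskip
\emph{Tile channels}: Give the three-element subsets of $\mathcal{K}$ distinct positive integers as labels. Let $F$ be an integer larger than three times their sum, and give the two-element subsets distinct positive multiples of $F$ as labels. Fix a positive integer $\omega$. A tile $(\ca,\Gamma)$ owns the following packets.
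\begin{itemize}
\item For each edge $\cb\cc$ of $\Gamma$ it owns a \emph{corner}, with the label $\ell$ of $\{\ca,\cb,\cc\}$. This is a string of $3\omega\ell$ bits, and its first third is the tag.
\item For each vertex $\cb$ of $\Gamma$ it owns a \emph{port}, with the label $\ell$ of $\{\ca,\cb\}$. This is a private string of $2\omega\ell$ bits, whose first half is the tag, followed by the corners of all edges of $\Gamma$ at $\cb$.
\end{itemize}
The packets of one tile have distinct labels. A list of tiles, with repetitions allowed, defines a packet channel whose input is any choice of all the corners and private strings. In its semi-deterministic version, $V$ consists of all the tags. In its degraded version, $V$ consists of all the tags and $Y$.

\begin{Prop}\label{gap}
Given a finite set $\mathcal{T}$ of tiles and a rational $\lambda\in(0,1]$, one can compute a rational $s>0$ and finitely many tile channels, each with $R=L_0$ and a value of $G$, such that in either version the rates (\ref{rates}) have the following properties.
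\begin{enumerate}
\item[(a)] If there is a colored graph in which every vertex exactly fits a tile of $\mathcal{T}$, then $(R,R_1,R_2)$ is achievable for at least one of the channels.
\item[(b)] If, in every colored graph with degrees at most $|\mathcal{K}|$, at least a fraction $\lambda$ of the vertices fit no tile of $\mathcal{T}$, then $(R-ts^2,R_1+ts^2,R_2+ts^2)$ is achievable for none of the channels.
\end{enumerate}
\end{Prop}

\emph{Choice of the parameters}: A tile owns at most $P=|\mathcal{K}|^2$ packets. Let $\Delta$ be an integer at least as large as the ratio of the longest possible packet to the shortest possible tag. It does not depend on $\omega$. Put $\gamma=\lambda/(100P^3)$, and choose integers $\omega$ and $K$ with
\begin{equation}\label{param}
3\Delta^2\,2^{3-\omega}\le\gamma^2,\qquad \gamma K\ge2|\mathcal{T}|P .
\end{equation}
We take the channels of all lists of between $K$ and $K+|\mathcal{T}|$ tiles from $\mathcal{T}$. For each of them we set
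\[
G^*=(\text{number of ports})\ln2+(\text{number of corners})\ln3,\qquad G=G^*-\gamma A .
\]
We require $9Ls\le1$ for all of them. The converse will impose a further computable upper bound on $s$.

\medskip
\emph{Proof of Proposition \ref{gap}(a)}: Suppose the graph has $n$ vertices. If $n'$ of them exactly fit a given tile, put $\lceil Kn'/n\rceil$ copies of that tile in the list. The tiles in $n$ channel uses can then be identified with the vertices of $K$ disjoint copies of the graph, with at most $n|\mathcal{T}|$ tiles left over.

Let all tags be independent and uniform, so that $I(X^n;V^n)\ge nL_0$. Each triangle corresponds to three corners with the same label. Fill each of them with the three tags, its own first. Each edge corresponds to two ports with the same label. Fill each of their private strings with the two tags, its own first. Because the fit is exact, the two ports contain corners of the same triangles, so they consist of the same bits. Fill the tiles left over with fresh bits.

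Outside the tiles left over, corners form groups of three and ports form groups of two. Therefore
\[
\sum_j\ln k(j)\ge nG^*-n|\mathcal{T}|P\ln3\ge nG,
\]
by (\ref{param}) and $A\ge K$. No bit occurs in more than nine packets, so Lemma \ref{ach} applies. \hfill$\Box$

\section{The Converse}
Consider a packet channel for which $(R-ts^2,R_1+ts^2,R_2+ts^2)$ is achievable, with the rates (\ref{rates}). We will show that the saving $G$ can come only from small groups of interchangeable packets.

In this section, $O(\cdot)$ and $o(\cdot)$ refer to $s\to0$. They are uniform in $n$ and in the code. The proofs give bounds for them that can be computed from $A$, the packet lengths and the constant $\kappa$ below. Thus ``small $s$'' always means below a computable threshold.

Write $X,Y,V$ for $X^n,Y^n,V^n$, put $Z=g(Y)$, and let $T$ be the set of packets received by relay 1. By Fano's inequality, some code satisfies $I(X;Z,h)\ge n(R-2ts^2)$, $\ln|g|\le n(R_1+2ts^2)$ and $\ln|h|\le n(R_2+2ts^2)$. It follows that
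\begin{align}
I(X;V)&\ge nR-O(ns^3\ln(1/s)),\label{c1}\\
I(X;Y|Z)&\le5Nts^2,\label{c2}\\
H(T|X,Z)&\ge nt(G-O(s^2)),\label{c3}
\end{align}
for the following reasons.
\begin{enumerate}
\item $I(X;Z,h)\le I(X;V)+H(Y)$, and $H(Y)\le n(Ah_b(t)+tL)$.
\item $I(X;Z)\ge I(X;Z,h)-\ln|h|\ge n(tL-5ts^2)$, while $I(X;Y)\le ntL$.
\item $H(Z|X)\le\ln|g|+\ln|h|-I(X;Z,h)\le nt(A\ln(e/t)-G+7s^2)$. Moreover, $H(T|X,Z)=Nh_b(t)-H(Z|X)$ and $h_b(t)\ge t\ln(e/t)-t^2$.
\end{enumerate}

\emph{Posterior probabilities}: Packet $c$ has content $X_c$ and tag $\xi_c$, and the tag has $q_c\ge2$ possible values. For a set $S$ of packets, $X_S$ denotes $S$ together with the contents of its members. We write $S+i$ and $S-i$ for adding and removing a packet. For a fixed $S$, let $\pi_c(S)$ be the conditional probability, given $X_S$, of the value that $\xi_c$ actually takes. This is a function of $X$ and $S$, into which we will substitute random sets.

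A random set has \emph{density} $u$ if it contains each packet independently with probability $u$. Let $S_u$ be such a set, independent of everything else, and define
\[
D(u)=\sum_c\big[\ln q_c-H(\xi_c|X_{S_u})\big].
\]
This is a nonnegative nondecreasing polynomial on $[0,1]$. Differentiating with respect to the inclusion probability of each packet gives
\begin{equation}\label{russo}
D'(u)=\sum_{i,c}I(\xi_c;X_i|X_{S_u-i}).
\end{equation}
By Pinsker's inequality, for $S\subseteq\tilde S$ independent of $X$,
\begin{equation}\label{pinsker}
\begin{aligned}
\E(\pi_c(\tilde S)-\pi_c(S))^2&\le H(\xi_c|X_S)-H(\xi_c|X_{\tilde S}),\\
\E(\pi_c(S)-1/q_c)^2&\le\ln q_c-H(\xi_c|X_S).
\end{aligned}
\end{equation}

\emph{Resampling}: Let $T'$ be a conditionally independent copy of $T$ given $(X,Z)$, and let $Y'=X_{T'}$. Put $m=\lfloor\log_2(1/s)\rfloor$ and $\epsilon=m^{-1/4}$. Note that $s$ tends to zero faster than every power of $\epsilon$. We will choose
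\[
p\in[s^2,s],\qquad r\in\{1,2,4,\dots,2^{m-1}\}.
\]
Let $(T_1,T_1')=(T,T')$, $(T_2,T_2'),\dots,(T_r,T_r')$ be conditionally i.i.d.\ given $X$, and put $\bar T=\bigcup_lT_l$ and $\bar T'=\bigcup_lT_l'$. Each of these two sets is independent of $X$ and has density $\tau=1-(1-t)^r$, where $rt/2\le\tau\le rt\le s^2$. Let $B$ be an independent set of density $b$, where $(1-b)(1-\tau)=1-p$. Then
\[
S=B\cup\bar T,\qquad S'=B\cup\bar T'
\]
both have density $p$. Given $(X,B)$, the sets $\bar T$ and $\bar T'$ are exchangeable. Define
\[
\mu_c=\E[\pi_c(S)|X,B],\qquad \nu_{ic}=\E[\pi_c(S+i)|X,B],\qquad a_{ic}=\frac{\nu_{ic}-\mu_c}{1-\tau}.
\]
Given $(X,B)$, the orthogonal expansion of $\pi_c(S)$ in the independent indicators $1_{i\in\bar T}$ is
\begin{equation}\label{expand}
\pi_c(S)=\mu_c+\sum_ia_{ic}(1_{i\in\bar T}-\tau)+\rho_c,
\end{equation}
where $\rho_c$ collects the terms of degree at least two.

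Call $c$ \emph{good} if
\[
\sum_ia_{ic}^2\le1/\epsilon\qquad\text{and}\qquad\E[(\pi_c(S)-1/q_c)^2|X,B]\le\epsilon^4 .
\]
Write $i\approx j$ if $i$ and $j$ are good and $|\nu_{ic}-\nu_{jc}|\le8\epsilon$ for every good $c$. For good $j$, let $k(j)$ be the number of $i$ with $i\approx j$, including $j$ itself. For other $j$, let $k(j)=1$. All these objects are functions of $(X,B)$.

\begin{Lem}\label{local}
Suppose that (\ref{c2}) holds and that $\int_0^sD(u)\,du\le N\kappa s^2/2$ for a constant $\kappa$. Then $p$ and $r$ can be chosen so that $\E\sum_{i,c}a_{ic}^2=O(N)$, the expected number of packets that are not good is $O(\epsilon N)$, and
\begin{align}
H(T|X,Z)&\le t\,\E\sum_j\ln k(j)+o(Nt),\label{save}\\
\E\sum_jk(j)\ln q_j&\le N(\kappa+o(1)).\label{budget}
\end{align}
\end{Lem}

\emph{Step 1, the choice of $p$ and $r$}: We claim that some choice satisfies
\begin{align}
D'(p)&\le N(\kappa+o(1)),\label{q0}\\
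D(p)&=O(Ns/\epsilon),\label{q1}\\
D(p)-D(p-t)&=O(Nt/\epsilon),\label{q2}\\
\sum_c\E\rho_c^2&=O(N\tau\epsilon^3),\label{q3}\\
\sum_c\E(\pi_c(S)-\pi_c(S'))^2&=O(N\tau s/\epsilon).\label{q4}
\end{align}
Draw $r$ uniformly from its $m$ values. Independently, draw $p$ with probability density $2(s-u)/(s^2(1-s)^2)$ on $[s^2,s]$. We show that (\ref{q0}) holds on average, and that in each of (\ref{q1})--(\ref{q4}) the left side divided by the expression inside $O(\cdot)$ has mean $O(\epsilon)$. The claim then follows by taking a choice at which the sum of $D'(p)/N$ and these four ratios is at most its mean.
\begin{enumerate}
\item Integration by parts gives $\int_0^s(s-u)D'(u)\,du\le\int_0^sD(u)\,du$, which proves (\ref{q0}) on average. The mean of $D(p)$ is $O(Ns)$. The mean of $D(p)-D(p-t)$ is $\int D'(u)Pr(u\le p\le u+t)\,du=O(Nt)$, since this probability is $O(t(s-u)/s^2)$.

\item Given $X$, expand $\pi_c(S)=\sum_J\hat\pi_c(J)\prod_{i\in J}\chi_i$, where $\chi_i=(1_{i\in S}-p)/\sqrt{p(1-p)}$. The coefficients do not depend on $r$. Split
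\[
\chi_i=\E[\chi_i|B]+\frac{1_{i\notin B}(1_{i\in\bar T}-\tau)}{\sqrt{p(1-p)}} .
\]
The two parts are centered and orthogonal, with variances $1-\tau/p$ and $\tau/p$. After multiplying out, $\rho_c$ is the sum of the products that use the second part at least twice. Hence
\[
\E\rho_c^2\le\E\sum_J\hat\pi_c(J)^2\min\{1,(|J|\tau/p)^2\}.
\]
Over a geometric progression of values $y$ with ratio $2$, the sum of $\min\{y,1/y\}$ is at most $4$. With $y=|J|rt/p$, this shows that the average over $r$ of $\tau^{-1}\min\{1,(|J|\tau/p)^2\}$ is at most $8|J|/(mp)$. Also,
\[
\sum_c\E\sum_J|J|\hat\pi_c(J)^2=p(1-p)\sum_{i,c}\E(\pi_c(S+i)-\pi_c(S-i))^2\le pD'(p)
\]
by (\ref{russo}) and (\ref{pinsker}). So the mean of $\tau^{-1}\sum_c\E\rho_c^2$ is $O(N/m)=O(N\epsilon^4)$.

\item Since $H(Y'|Y)\le H(Y'|Z)$ and $H(Y'|X,Y)=H(Y'|X,Z)$, we have $I(X;Y'|Y)\le I(X;Y|Z)$. Put $\mathbf{Y}=(X_{T_l})_{l\le r}$ and $\mathbf{Y}'=(X_{T_l'})_{l\le r}$. Subadditivity of entropy and (\ref{c2}) give $I(X;\mathbf{Y}'|\mathbf{Y})\le5rNts^2$. Thus $\Phi(u)=I(X_{S_u};\mathbf{Y}'|\mathbf{Y})$ increases from $0$ to at most $5rNts^2$. As in (\ref{russo}),
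\[
\Phi'(u)=\sum_cI(X_c;\mathbf{Y}'|\mathbf{Y},X_{S_u-c})\ge\sum_cI(\xi_c;\mathbf{Y}'|\mathbf{Y},X_{S_u}).
\]
Let $\pi_c^*$ be the conditional probability of the actual value of $\xi_c$ given $(\mathbf{Y},\mathbf{Y}',X_B)$. Pinsker's inequality gives $\sum_c\E(\pi_c^*-\pi_c(S))^2\le\Phi'(b)$. By exchangeability, the same holds for $S'$. So the left side of (\ref{q4}) is at most $4\Phi'(b)$. For fixed $r$, the probability density of $b$ is $O(1/s)$. Hence the mean of $\Phi'(b)$ is $O(rNts)=O(N\tau s)$.
\end{enumerate}

Fix such $p$ and $r$. We have $a_{ic}=0$ for $i\in B$, and $a_{ic}=\E[\pi_c(S+i)-\pi_c(S-i)|X,B]$ otherwise. Hence $\E\sum_{i,c}a_{ic}^2\le D'(p)=O(N)$. By Markov's inequality, (\ref{pinsker}) and (\ref{q1}), the expected number of packets that are not good is $O(\epsilon N)$. For good $c$ we have $\mu_c\le1/2+\epsilon^2$ and $\nu_{cc}=1$. Therefore $a_{cc}\ge1/3$. Likewise, $i\approx c$ implies $a_{ic}\ge1/4$, so $k(c)\le16/\epsilon$.

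\medskip
\emph{Step 2, matching $\bar T'$ to $\bar T$}: Write $i\to c$ if $c$ is good and $|a_{ic}|\ge\epsilon^3$. In this directed graph, every in-degree is at most $\epsilon^{-7}$, and $c\to c$ for good $c$. Put
\[
\alpha_c=\sum_{i\in\bar T:\,i\to c}a_{ic},\qquad\alpha_c'=\sum_{i\in\bar T':\,i\to c}a_{ic}.
\]
For good $c$, the part of the sum in (\ref{expand}) with $|a_{ic}|<\epsilon^3$ has conditional fourth moment at most $3(\tau/\epsilon)^2+\tau\epsilon^5$. It therefore exceeds $\epsilon$ in absolute value with probability $O(\epsilon\tau)$. The remaining part differs from $\alpha_c$ by at most $\tau\epsilon^{-7}\le\epsilon$. With (\ref{q3}), this gives $|\pi_c(S)-\mu_c-\alpha_c|\le3\epsilon$ for all good $c$ except an expected number $O(\epsilon N\tau)$. The same holds for $S'$ and $\alpha_c'$.

Call a good $c$ \emph{sound} if it has at most one in-neighbor in $\bar T$, at most one in $\bar T'$, and $|\alpha_c-\alpha_c'|\le7\epsilon$. By the preceding estimate, (\ref{q4}) and the bound on the in-degrees, the expected number of good packets that are not sound is $O(\epsilon N\tau)$.

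Discard $j\in\bar T'$ in each of the following cases. Each case has expected count $O(\epsilon N\tau)$.
\begin{enumerate}
\item Packet $j$ is not good, or $j\to c$ for some $c$ that is not sound. For the first alternative, use that $\bar T'$ is independent of $(X,B)$. For the second, let $\zeta$ be the number of in-neighbors of $c$ in $\bar T'$. Then $\zeta\le1+\zeta(\zeta-1)$ and $\E\zeta(\zeta-1)\le\tau^2\epsilon^{-14}$.
\item There are distinct $i,i'\in\bar T$ and a packet $c$ with $i\to j\to c$ and $i'\to c$. The graph has at most $N\epsilon^{-21}$ such configurations, and each has $i,i'\in\bar T$ with probability $\tau^2$.
\item There are $i\in\bar T$ and $j'\in\bar T'-j$ with $i\to j$ and $i\to j'$. Let $i$ have $d_i$ out-neighbors, of which $\zeta_i$ lie in $\bar T'$. The count is at most $\sum_i1_{i\in\bar T}\sqrt{2\zeta_i(\zeta_i-1)}$. By the Cauchy--Schwarz inequality, its conditional mean is at most $\sqrt{2\tau}\,\tau\sum_id_i\le\sqrt2N\tau^{3/2}\epsilon^{-7}$.
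\end{enumerate}

A retained $j$ is sound and has $\alpha_j'=a_{jj}\ge1/3$. It therefore has exactly one in-neighbor $i=\sigma(j)$ in $\bar T$. By case 3, $\sigma$ is injective. If $j\to c$, then $c$ is sound and $\alpha_c'=a_{jc}$. By case 2, either $\alpha_c=a_{ic}$, or $\alpha_c=0$ and $|a_{ic}|<\epsilon^3$. Thus
\begin{equation}\label{cover}
|a_{\sigma(j)c}-a_{jc}|\le8\epsilon\qquad\text{whenever }j\to c .
\end{equation}

Interchanging $\bar T$ and $\bar T'$ gives a map $\sigma'$ with the same properties. Suppose that both $j$ and $i=\sigma(j)$ are retained, and let $j'=\sigma'(i)$. Since $i\to j$, two applications of (\ref{cover}) give $a_{j'j}\ge1/3-16\epsilon$. So $j'\to j$, and $j'=j$ because $j$ is sound. It follows that $|a_{ic}-a_{jc}|\le8\epsilon$ whenever $i\to c$ or $j\to c$. For the other good $c$, the difference is at most $2\epsilon^3$. Hence $i\approx j$. Since $\sigma$ is injective, the expected number of elements of $\bar T'$ with no $\approx$-neighbor in $\bar T$ is $O(\epsilon N\tau)$.

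\medskip
\emph{Step 3, proof of (\ref{save})}: If $\phi_j\in[0,1]$ is a function of $(X,B,\bar T)$, then symmetry among the $r$ pairs gives
\begin{equation}\label{transfer}
\E\sum_{j\in T'}\phi_j\le\frac1r\E\sum_{j\in\bar T'}\phi_j+Nrt^2 .
\end{equation}
The last term accounts for packets that lie in several $T_l'$. So the expected number of elements of $T'$ with no $\approx$-neighbor in $\bar T$ is $O(\epsilon Nt)$.

The sets $T',T_2,\dots,T_r$ are independent of each other and of $(X,B)$, and $k(j)\le16/\epsilon$. Hence an expected number $O(Nrt^2/\epsilon)$ of elements of $T'$ have a neighbor in $T_2\cup\dots\cup T_r$, and $O(Nt^2/\epsilon^2)$ share a neighbor with another element of $T'$. Removing all these leaves a set $T_0'\subseteq T'$ and an injection $\sigma_0:T_0'\to T$ with
\[
\sigma_0(j)\approx j,\qquad\E|T'\setminus T_0'|=\E|T\setminus\sigma_0(T_0')|=O(\epsilon Nt).
\]

To describe the removed elements cheaply, we confine them to a small set. Put $S^-=B\cup T_2\cup\dots\cup T_r$, whose density is at least $p-t$, and let
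\[
\mathcal{D}=\{j:\pi_j(S)-\pi_j(S^-)\ge1/4\}.
\]
By (\ref{pinsker}) and (\ref{q2}), $\E|\mathcal{D}|=O(Nt/\epsilon)$. An element of $T'\setminus\mathcal{D}$ has $\pi_j(S)<7/8$ or $\pi_j(S^-)>5/8$. The first alternative has expected count $O(Nts/\epsilon)$, by (\ref{q4}) and (\ref{transfer}), because $\pi_j(S')=1$ for $j\in\bar T'$. The second has expected count at most $64tD(p)$, because $T'$ is independent of $(X,S^-)$. Thus $\E|T'\setminus\mathcal{D}|=O(Nts/\epsilon)$.

For random finite sets $\mathcal{A}\subseteq\mathcal{B}$ and $0<\delta\le1$, comparison with the law $\delta^{|\mathcal{A}|}/(1+\delta)^{|\mathcal{B}|}$ gives
\begin{equation}\label{subset}
H(\mathcal{A}|\mathcal{B})\le\E|\mathcal{A}|\ln(1/\delta)+\delta\,\E|\mathcal{B}| .
\end{equation}
By the construction of $T'$, we have $H(T|X,Z)=H(T'|X,T)=H(T'|X,B,T_1,\dots,T_r)$. Given the variables in the last condition, $T'$ is determined by the following data.
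\begin{enumerate}
\item $T'\setminus\mathcal{D}$, as a subset of all packets. Apply (\ref{subset}) with $\delta=ts$.
\item $(T'\setminus T_0')\cap\mathcal{D}$, as a subset of $\mathcal{D}$. Apply (\ref{subset}) with $\delta=\epsilon^2$.
\item $T\setminus\sigma_0(T_0')$, as a subset of $T$. Apply (\ref{subset}) with $\delta=\epsilon$.
\item For each $i\in\sigma_0(T_0')$, its preimage, which is one of $k(i)$ packets.
\end{enumerate}
The first three have total entropy $O(Nt\epsilon\ln(1/\epsilon))$. The fourth has conditional entropy at most $\E\sum_{i\in T}\ln k(i)=t\,\E\sum_i\ln k(i)$. This proves (\ref{save}).

\medskip
\emph{Step 4, proof of (\ref{budget})}: By (\ref{russo}), $D'(p)\ge\sum_{i,j}I(\xi_j;X_i|X_S)$. Each term is the mean relative entropy between the laws of $\xi_j$ given $X_{S+i}$ and given $X_S$. Condition on $(X,B)$ and suppose that $i\approx j$. With probability $1-O(\sqrt\epsilon)$, we have $\pi_j(S+i)\ge1-\sqrt\epsilon$ and $\pi_j(S)\le1/q_j+\epsilon$. The relative entropy is then at least $(1-o(1))\ln q_j$, and it is always nonnegative. Summing over these pairs and using (\ref{q0}) proves (\ref{budget}), since the packets that are not good contribute only $O(\epsilon N)$. \hfill$\Box$

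\medskip
\emph{Proof of Theorem \ref{bec}}: For the binary erasure channels,
\[
\frac{d}{du}I(X;X_{S_u})=\sum_jH(X_j|X_{S_u-j})=\frac{n\ln2-D(u)}{1-u}.
\]
Integrating over $[0,s]$ and using (\ref{c1}) gives
\[
\int_0^sD(u)\,du\le-n\ln2\,\ln(1-s)-I(X;V)\le n(\theta\ln2+o(1))\frac{s^2}{2}.
\]
So Lemma \ref{local} applies with any $\kappa>\theta\ln2$. The function $\Lambda$ is concave and increasing, and $\ln k(j)=\Lambda(k(j))$. By (\ref{c3}), (\ref{save}), (\ref{budget}) and Jensen's inequality, $G\le\Lambda(\kappa/\ln2)+o(1)$. Letting $\kappa$ decrease to $\theta\ln2$ proves the lower bound in (\ref{becf}).

Wilkie \cite{Wilkie} proved that every subset of $\mathbb{R}$ that is first-order definable in the ordered real field with exponentiation, with real constants allowed, is a finite union of points and intervals. If $C$ had a finite-letter formula, then $R_1^*(s,\theta)$ would be definable. So would be the set
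\[
\Big\{\theta>1:\ \lim_{s\to0}\Big(\ln\frac{2e}{s^3}-\frac{R_1^*(s,\theta)}{s^3}\Big)=\ln\theta\Big\}.
\]
By (\ref{becf}), this set is $\{2,3,4,\dots\}$, a contradiction. \hfill$\Box$

\medskip
\emph{Proof of Proposition \ref{gap}(b)}: Suppose that the triple is achievable for one of the tile channels. We will construct a graph in which most vertices fit. Let $\xi$ be the collection of all $N$ tags. In both versions $V$ is a function of $(\xi,Y)$, so (\ref{c1}) gives $H(\xi)\ge nL_0-O(ns^2)$. Hence
\begin{equation}\label{tags}
D(u)\le nL_0-H(\xi|X_{S_u})\le nuL+O(ns^2).
\end{equation}
Lemma \ref{local} therefore applies with $\kappa=2L/A$. For small $s$, it gives, with (\ref{c3}),
\begin{equation}\label{near}
\E\sum_j\ln k(j)\ge nG^*-2\gamma N,\qquad\E\sum_jk(j)\le3\Delta N .
\end{equation}

\emph{A packet determines at most its own length in tags}: Say that $i$ \emph{knows} $c$ if $c$ is good and $\nu_{ic}\ge1-\epsilon^{1/5}$. Then $a_{ic}\ge1/4$. So each $c$ is known by at most $16/\epsilon$ packets, and the expected number of such pairs is $O(N)$. Let $|i|$ be the length of packet $i$ in bits. Let $\beta_i$ be the conditional probability, given $X_S$, of the value that $X_i$ actually takes. Call $i$ \emph{regular} if it is good, $\E[1/\beta_i|X,B]\le\epsilon^{-1/2}$, and the tags that it knows have total length at most $|i|$.

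We claim that the expected number of irregular packets is at most $2^{3-\omega}N$. Since $\E[1/\beta_i]\le2^{|i|}$, the first two conditions fail for $o(N)$ packets on average. For the third, call a set $J$ of at most $\Delta+1$ tags \emph{biased} if, given $X_S$, some value of $\xi_J$ has more than twice its uniform probability. The relative entropy of that conditional law from the uniform law is then at least a positive constant. For disjoint sets, these relative entropies sum to at most that of $\xi$, whose mean is $O(Ns)$ by (\ref{tags}). Thus the union $\mathcal{H}$ of a maximal disjoint family of biased sets has expected size $O(Ns)$, and it meets every biased set.

Apart from an expected number $o(N)$ of exceptions, a packet $i$ knows no member of $\mathcal{H}$ and has $\pi_c(S+i)\ge1-\epsilon^{1/10}$ for every $c$ that it knows. Suppose that such an $i$ violates the third condition. All lengths are multiples of $\omega$, so $i$ knows a set $J$ of at most $\Delta+1$ tags of total length at least $|i|+\omega$. Given $X_{S+i}$, the actual value of $\xi_J$ has probability at least $1/2$. Since $J$ is not biased, $\beta_i/2\le2\cdot2^{-|i|-\omega}$. This event has probability at most $2^{2-\omega}$, which proves the claim.

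We also need to pass from a corner to a port. If port $i$ contains corner $j$, Bayes' rule gives $1-\pi_c(S+i)\le(1-\pi_c(S+j))/\beta_i$. The left side is at most $1$, so it is also at most the square root of the right side. For regular $i$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{nested}
1-\nu_{ic}\le\epsilon^{-1/4}(1-\nu_{jc})^{1/2}.
\end{equation}

\emph{The components of $\approx$}: If $i$ and $j$ are good and at distance $d$ in the graph $\approx$, then $\nu_{ij}\ge1-8d\epsilon$. So a regular packet knows every packet within distance $\Delta$, and it knows at most $\Delta$ packets. Its connected component therefore has at most $\Delta$ members, and it knows all of them.

Call a component \emph{clean} if all its members are regular. It cannot contain both a corner and a port, since the tag of a port is longer than every corner. Consider its member with the smallest label $\ell$. If this is a corner, the labels in the component sum to at most $3\ell$. If it is a port, they sum to less than $2\ell+F$ and are multiples of $F$. Thus a clean component has at most three corners or at most two ports, and when it has that many, their labels are equal. In that case we call it \emph{full}.

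Let $N_1$ be the number of packets in components that are not clean, and $N_2$ the number in clean components that are not full. By the claim and (\ref{param}), $\E N_1\le\Delta2^{3-\omega}N\le\gamma^2N/(3\Delta)$. Using $\ln k\le\sqrt k$ for these $N_1$ packets, and then (\ref{near}), we obtain
\[
\E\sum_j\ln k(j)\le nG^*-\E N_2\ln\frac32+\sqrt{3\Delta N\,\E N_1}\le nG^*-\E N_2\ln\frac32+\gamma N .
\]
Comparing with (\ref{near}) gives $\E(N_1+N_2)<9\gamma N$. Fix an outcome with $N_1+N_2<9\gamma N$.

\emph{The graph}: Its vertices are the $n_0\ge N/P$ tiles in the block, colored by their centers. Join two tiles if they own the two ports of a full component. All degrees are at most $|\mathcal{K}|$. Call a tile \emph{complete} if all its packets lie in full components, and say that two tiles are one step apart if they share a full component. We claim that a vertex $x$ fits its own tile if every tile within two steps of $x$ is complete.

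Take a corner of $x$, with colors $\{\ca,\cb,\cc\}$. Its component consists of three corners $j_1,j_2,j_3$, owned by three different tiles. Let $i$ be a port containing $j_1$, and let $i'$ be the other port in its component. The owner of $i'$ is complete. The port $i'$ knows $i$ and $i'$. By (\ref{nested}), it also knows all three members of the component of each corner that it contains. These tags are distinct and have total length exactly $|i'|$, so $i'$ knows nothing else. But $i'$ knows $j_1$, because $\nu_{ij_1}=1$ and $i\approx i'$. Hence $i'$ contains a corner in the component of $j_1$. This corner is $j_2$ or $j_3$, because $i$ and $i'$ have different owners.

The same argument applies to $j_2$ and $j_3$, so the six ports containing the three corners are paired among themselves. Let $n_\ca,n_\cb,n_\cc$ count the three owners according to their centers. The number of these ports with colors $\{\ca,\cb\}$ is $n_\ca+n_\cb$, and it must be even. Thus $n_\cc$ is odd, and so are $n_\ca$ and $n_\cb$. All three equal $1$, and the owners form a triangle with colors $\ca,\cb,\cc$. Every port of $x$ contains a corner, so the claim follows.

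At most $1+2P+4P^2\le7P^2$ tiles lie within two steps of a given tile. The number of vertices that fit no tile is therefore less than $7P^2\cdot9\gamma N\le63\gamma P^3n_0<\lambda n_0$. This contradicts the hypothesis of (b). \hfill$\Box$

\medskip
\emph{Proof of Theorem \ref{strong}}: We return to the notation of Section 1 and may assume that $V=X$. Let $1-P_e=e^{-nE}$, and condition the law of $(W,Y^n)$ on correct decoding. All information quantities below refer to this new law, whose relative entropy from the original one is $nE$. Put $Z=g(Y^n)$, $U_i=(Y^{i-1},X_{i+1}^n)$ and
\[
\delta_i=I(Y_i;X^{i-1}|U_i,X_i),\qquad d_i=-H(Y_i|U_i,X_i)-\E\ln p(Y_i|X_i)\ge0,
\]
where $p(y|x)$ is the original channel. Since $W$ is now a function of $(Z,h(X^n))$,
\begin{equation}\label{tilt}
nE=\big(\ln M-H(X^n)\big)+\sum_i(\delta_i+d_i),
\end{equation}
and every term on the right is nonnegative. We also have
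\begin{align*}
H(X^n)&\overset{1}{\le}\sum_i\big[I(U_i;Y_i)+H(X_i|U_i)\big],\\
\ln|h|&\ge H(X^n|Z)\ge\sum_iH(X_i|U_i,Z),\\
\ln|g|&\ge H(Z|X^n)\overset{2}{\ge}\sum_i\big[I(Z;Y_i|U_i,X_i)-\delta_i\big],\\
\ln|g|+\ln|h|&\ge H(X^n)+H(Z|X^n),\\
\sum_iI(X_i;Z|U_i,Y_i)&\le\sum_iI(X_i;Y_{i+1}^n|Y^i,X_{i+1}^n)\overset{3}{=}\sum_i\delta_i .
\end{align*}
\begin{enumerate}
\item The identity $H(X^n)-H(Y^n)=\sum_i[H(X_i|U_i)-H(Y_i|U_i)]$ holds for every joint law.
\item We have $H(Z|X^n)=\sum_iI(Z;Y_i|U_i,X_i,X^{i-1})$.
\item By the chain rule, both sides equal $\sum_{i<j}I(X_i;Y_j|Y^{j-1},X_{i+1}^n)$.
\end{enumerate}
Take a uniform index $Q$ and put $(U,X,Y)=((U_Q,Q),X_Q,Y_Q)$. By (\ref{tilt}), each inequality in (\ref{ku}) holds to within $E$, and
\begin{equation}\label{defect}
\big[-H(Y|U,X)-\E\ln p(Y|X)\big]+I(X;Z|U,Y)\le E .
\end{equation}
These quantities depend only on the law of $(X,Y)$ and on the conditional entropies of $X$, $Y$ and $(X,Y)$ given $U$ and given $(U,Z)$. Apply the support lemma \cite{CK} to $Z$ for each value of $U$, and then to $U$. This preserves the quantities and bounds both alphabets independently of $n$.

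If $E$ could be arbitrarily small, compactness would give a limiting distribution that satisfies (\ref{ku}) and makes both nonnegative terms in (\ref{defect}) vanish. It would factor as $p(u,x)p(y|x)p(z|u,y)$, contradicting $R>C(R_1,R_2)$. \hfill$\Box$

\section{The Reduction from the Halting Problem}
We use the undecidability theorem for subgroup tests of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV}, which combines their correspondence between games and tests with the main theorem of \cite{BCV}. We state it with all challenges of a test merged into one.

\begin{quote}
From a Turing machine one can compute a finite set $\mathcal{S}$ of generators, the set $\mathcal{W}$ of all words in $\mathcal{S}^{\pm1}$ up to some length at least $2$, a family $\mathcal{F}$ of subsets of $\mathcal{W}$, and a rational $\lambda_0\in(0,1]$, with the following properties. Let the free group on $\mathcal{S}$ act on a finite nonempty set, and call a point $v$ accepted if $\{w\in\mathcal{W}:wv=v\}\in\mathcal{F}$. If the machine halts, there is an action in which every point is accepted. If it does not halt, then in every action at least a fraction $\lambda_0$ of the points are not accepted.
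\end{quote}

\emph{The tiles}: A color is a map $\ca:\{\emptyset\}\cup\mathcal{S}^{\pm1}\to\{1,\dots,9|\mathcal{W}|^2\}$, where $\emptyset$ is the empty word. We call $\ca(\emptyset)$ its \emph{name}. Let $\mathcal{T}$ consist of the tiles $(\ca,\Gamma)$ whose colors, including the center, have distinct names, and for which one can assign a color $\ca_w$ of the tile to each $w\in\mathcal{W}$ so that:
\begin{enumerate}
\item $\ca_\emptyset=\ca$, and $\ca_{e^{-1}e}=\ca$ for every $e\in\mathcal{S}^{\pm1}$.
\item Whenever $e\in\mathcal{S}^{\pm1}$ and $ew\in\mathcal{W}$, the color $\ca_{ew}$ has name $\ca_w(e)$ and is equal or adjacent to $\ca_w$. Here the center counts as adjacent to every vertex of $\Gamma$.
\item $\{w:\ca_w=\ca\}\in\mathcal{F}$.
\end{enumerate}

\emph{The machine halts}: Take an action on a set $\Omega$ with every point accepted, and extend it to $\Omega\times\{1,2,3\}$ through the first coordinate. Join two distinct points if a word of $\mathcal{W}$ maps the first coordinate of one to that of the other. Every degree is less than $3|\mathcal{W}|$, and every vertex and every edge lies in a triangle. Name the vertices greedily so that any two within distance two have different names. Color $v$ by its own name and the names of the points $ev$. The neighborhood of $v$ is then a tile that $v$ fits exactly. It belongs to $\mathcal{T}$, with $\ca_w$ the color of $wv$. So Proposition \ref{gap}(a) applies.

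\medskip
\emph{The machine does not halt}: Take a colored graph with degrees at most $|\mathcal{K}|$. If $v$ has color $\ca$ and fits a tile of $\mathcal{T}$, let $v_w$ be the vertex of color $\ca_w$ in its closed neighborhood. Put $\phi_e(v)=v_e$. This is the only vertex in that neighborhood named $\ca(e)$.

Call $v$ \emph{interior} if it and all its neighbors fit. For interior $v$, condition 2 gives $\phi_e(v_w)=v_{ew}$, and condition 1 then gives $\phi_{e^{-1}}\phi_e(v)=v$. So $\phi_e$ is injective on the interior vertices. For each $e\in\mathcal{S}$, extend this injection to a permutation of all vertices. In the resulting action, $e^{-1}v=\phi_{e^{-1}}(v)$ whenever both $v$ and $\phi_{e^{-1}}(v)$ are interior.

If all vertices within distance two of $v$ fit, then every $v_w$ is interior. By induction $wv=v_w$ for all $w\in\mathcal{W}$, and $v$ is accepted by condition 3. Hence at least a fraction $\lambda=\lambda_0/(3|\mathcal{K}|^2)$ of the vertices fit no tile. So Proposition \ref{gap}(b) applies with this $\lambda$.

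\medskip
\emph{Proof of Theorem \ref{uncomp}}: Compute the channels of Proposition \ref{gap} for $\mathcal{T}$ and $\lambda$, in either version. Round each link rate upward, by at most $ts^2$, to a rational number. If the machine halts, one of the channels has capacity at least its $L_0$. Otherwise, each has capacity at most its $L_0-ts^2$.

Taking $d$ parallel copies of a channel and multiplying both link rates by $d$ multiplies the capacity by $d$. It also preserves both classes of channels. For $d\ge3/(ts^2)$, the two cases are at least $3$ nats apart. An algorithm as in Theorem \ref{uncomp} would therefore decide the halting problem. \hfill$\Box$

\section{Remarks}
We close with the relation to earlier work and the limits of the results.
\begin{enumerate}
\item Lee and Chung \cite{LC} extended (\ref{ku}) to tree networks in which each node has at most one noisy child. Tandon and Ulukus \cite{TU} gave an upper bound for degraded diamond channels, and showed it to be tight when the channel is also semi-deterministic. For two conditionally independent noisy relays, upper bounds below the cut-set bound are due to Wu, \"Ozg\"ur, Peleg and Shamai \cite{WOPS} and to G\"und\"uz, Liu and Liu \cite{GLL}. By Theorem \ref{bec}, every finite-letter upper bound is loose for some binary erasure diamond channel. So is every finite-letter lower bound, including any combination of DAF and CAF with bounded auxiliary alphabets over a fixed number of channel uses.

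\item Wydaeghe \cite{Wyd} proved that Gaussian networks with many relays can have uncomputable capacity. His paper also reports Peng's uncomputability theorem for the discrete relay channel, and an equivalence between the tightness of $C=R_1+R_2$ in a diamond network and membership in the capacity region of its broadcast stage. That equivalence gives no hardness for our two classes, whose broadcast regions are known. Nor does the hardness come from relay 2 being far from deterministic. In a degraded tile channel, before parallel copies are taken, $V$ equals a fixed function of $X$ except with probability at most $At$, which can be made arbitrarily small.

\item Wireless erasure networks attain a cut-set bound when the receiver is told the locations of the erasures \cite{Dana}. Theorem \ref{bec} shows that without this information, four nodes already leave no finite-letter formula. The corners of $\Lambda$ arise because the cheapest way to hide the locations is to repeat each bit a whole number of times.

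\item Theorem \ref{uncomp} concerns one algorithm for a whole class. We do not exhibit a single channel with a noncomputable capacity. Theorem \ref{bec} does not depend on \cite{BCLV,BCV}, and it does not exclude descriptions with unbounded auxiliary variables, such as those of Li \cite{Li}. Agarwal \cite{Agarwal} earlier ruled out certain finite-letter formulas for channels with memory. Tameness of definable functions is also used, for a point-to-point capacity, in \cite{onebit}.

\item The proof of Theorem \ref{strong} applies the change-of-measure method of Tyagi and Watanabe \cite{TW} to the auxiliary variables of \cite{KU}. In Lemma \ref{local}, weakening correlations by revealing a random set of coordinates follows Montanari \cite{Montanari}, and the biased Fourier expansion is standard \cite[Chapter 8]{ODonnell}. The principle behind the lemma, that a slowly changing event must have a local cause, is that of Friedgut \cite{Friedgut}.
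\end{enumerate}

\end{document}
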